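\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{c_{*}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
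\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\infon}{\inf_{\eps\,\mathrm{online}}}
\newcommand{\supon}{\sup_{\eps\,\mathrm{online}}}

\title{Online Discrepancy with Dependent Coordinates:\\
Necessary and Sufficient Conditions for Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ independent random vectors in $\R^M$ that must be signed as
they arrive, where $M/N\to\alpha\in(0,\infty)$.  For i.i.d.\ entries with a
finite fourth moment, Jo and Lee proved that the smallest expected
$\ell^\infty$ norm of the signed sum is asymptotic to $R_\alpha\sqrt N$, the
Gaussian value found by Fiedler, Jackson, Lacker, and Niles-Weed.

We allow arbitrary dependence among the coordinates of an arriving vector
$\xi$.  We assume only that $\xi$ is isotropic and that its one-dimensional
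marginals have bounded fourth moments.  Then $R_\alpha$ is always a lower
bound, and it is the limit if and only if $\xi$ lies in a thin shell, that
is, $|\xi|/\sqrt M\to1$ in probability.  A linear-time algorithm that does not
know the input law comes arbitrarily close to it.  This gives the exact
online threshold of the symmetric binary perceptron for four-wise
independent entries and for all isotropic log-concave columns.

We also identify the optimum when universality fails.  For every Lipschitz
cost, and for every norm under a tightness condition, it is the value of a
Brownian control problem whose drift ranges over the zonoid of the input
law.  It agrees with the Gaussian optimum for all symmetric convex Lipschitz
costs if and only if quadratic forms of $\xi$ concentrate, which is the
condition behind the Marchenko--Pastur law.
\end{abstract}

\section{Introduction}
\label{sec:intro}

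Independent vectors $\xi_1,\ldots,\xi_N\in\R^M$ with a common law $\mu$ are
presented in order.  An online algorithm attaches a sign
$\eps_k\in\{-1,+1\}$ to $\xi_k$ without seeing the later vectors, possibly
using private randomness.  Put
\[
S_k:=\sum_{j\le k}\eps_j\xi_j,
\qquad
D_{M,N}:=\frac{\|S_N\|_\infty}{\sqrt N}.
\]
Throughout, $M/N\to\alpha\in(0,\infty)$, and $\mu$ may change arbitrarily
with $N$.

Bansal and Spencer \cite{BS20} showed that $D_{M,N}=O(1)$ is achievable for
independent random sign entries.  Fiedler, Jackson, Lacker, and Niles-Weed
\cite{FJLNW26} found the exact limit $R_\alpha$ of the optimal expectation
for Gaussian entries.  Jo and Lee \cite{JL26} proved that the limit is
unchanged for i.i.d.\ entries of mean zero, variance one, and finite fourth
moment.  Both proofs regard the $M$ coordinates as nearly independent
particles.  For dependent coordinates that picture is unavailable.  A column
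may take only polynomially many values.  Its projection on a direction with
small coordinates may be far from Gaussian, and an algorithm is free to
exploit such directions.  We ask which features of $\mu$ determine the online
optimum, and exactly when that optimum is the Gaussian one.

We answer both questions under a fourth-moment assumption that involves no
independence.

\subsection{Our results}
\label{sec:results}

Write $|\cdot|$ for the Euclidean norm.  Let $\cM(K)$ be the class of laws of
vectors $\xi\in\R^M$ such that
\begin{equation}
\E\,\xi\xi^\top=I,
\qquad
\E\ip p\xi^4\le K|p|^4\quad\text{for all }p\in\R^M.
\label{eq:class}
\end{equation}
The constant $K$ is fixed as $N\to\infty$.  Let $\cstar:=\sqrt{2/\pi}$.  With
$B$ a one-dimensional Brownian motion and $u$ progressively measurable, define
\[
\cR(c):=\inf\left\{\Big\|B_1+\int_0^1u_t\dd t\Big\|_{L^\infty}:
\E u_t^2\le c^2\text{ for a.e.\ }t\right\},
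\qquad
R_\alpha:=\cR(\cstar/\sqrt\alpha).
\]
The \emph{thin-shell condition} is
\begin{equation}
|\xi|/\sqrt M\longrightarrow1\quad\text{in probability}.
\tag{TS}\label{eq:TS}
\end{equation}

\begin{theorem}[Universality is equivalent to thin shell]
\label{thm:main}
Let $\mu\in\cM(K)$.  Then $\liminf_N\infon\E D_{M,N}\ge R_\alpha$, and
\[
\infon\E D_{M,N}\longrightarrow R_\alpha
\quad\text{if and only if \eqref{eq:TS} holds.}
\]
More precisely:
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item Given $\kappa>R_\alpha$ and $\delta>0$, one online algorithm, determined
by $(\alpha,\kappa,\delta,K)$, satisfies
\[
\limsup_N\big\{\Pp(D_{M,N}>\kappa)+\E(D_{M,N}-\kappa)_+\big\}\le\delta
\]
whenever \eqref{eq:TS} holds.  The left side is zero if, in addition, the
fourth powers of the coordinates of $\xi$ are uniformly integrable.  Each
arrival costs $O(M)$ arithmetic operations and evaluations of fixed scalar
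functions.
\item If $\E|\xi|/\sqrt M\to\beta$ and $\kappa<R_{\alpha/\beta^2}$, then
$\supon\Pp(D_{M,N}\le\kappa)=O(1/N)$.
\end{enumerate}
\end{theorem}

For i.i.d.\ entries this recovers \cite[Theorem~1.1]{JL26}.  The bound
$R_{\alpha/\beta^2}$ is attained for every $\beta\in(0,1]$
(Section~\ref{sec:sbp}).  The symmetric binary perceptron at margin $\kappa$
is the problem of achieving $D_{M,N}\le\kappa$, so we obtain its online
threshold for many dependent inputs.

\begin{corollary}[The online perceptron threshold]
\label{cor:sbp}
Suppose that $\xi$ is of one of the following types:
\begin{enumerate}[label=(\alph*),leftmargin=2.4em,itemsep=0pt]
\item its coordinates are four-wise independent, with mean zero, variance
one, and bounded fourth moments;
\item it is centered, isotropic, and log-concave;
\item it takes values in $\{-1,+1\}^M$ and satisfies \eqref{eq:class}.
\end{enumerate}
Then $\supon\Pp(D_{M,N}\le\kappa)$ tends to one if $\kappa>R_\alpha$ and to
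zero if $\kappa<R_\alpha$.
\end{corollary}

Behind Theorem~\ref{thm:main} is a formula valid on all of $\cM(K)$.  The
\emph{zonoid} of $\mu$ is the set of mean drifts that one sign can produce:
\[
Z_\mu:=\{\E[\psi(\xi)\xi]:\ \psi:\R^M\to[-1,1]\text{ measurable}\}.
\]
For the standard Gaussian law it is $\cstar\Ball$, where $\Ball$ is the
Euclidean unit ball.  For a cost $f:\R^M\to\R$, a symmetric compact convex set
$Z$, and a Brownian motion $B$ in $\R^M$, let
\[
V_T(f,Z):=\inf\left\{\E f\Big(B_T+\int_0^Tu_t\dd t\Big):
u\text{ progressively measurable},\ u_t\in Z\right\}.
\]
Lipschitz constants refer to the Euclidean norm, and costs may depend on $N$.
Since $|S_N|$ has order $M$, the natural scale of a $1$-Lipschitz cost is $M$.

\begin{theorem}[The input law enters only through its zonoid]
\label{thm:zonoid}
Let $\mu\in\cM(K)$, let $f$ be $1$-Lipschitz, and put $V=V_N(f,Z_\mu)$.  Then
\[
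\infon\E f(S_N)=V+o(M).
\]
For every $\eta>0$, some online algorithm has $\Pp(f(S_N)>V+\eta M)=O(1/N)$,
and all online algorithms have $\Pp(f(S_N)<V-\eta M)=O(1/N)$, uniformly.
\end{theorem}

The zonoid need not be close to $\cstar\Ball$; for independent sign entries
it contains the coordinate unit vectors.  The next theorem says when the
difference is invisible to every symmetric convex cost.  Consider the
condition
\begin{equation}
\sup_\Pi\ \E\big||\Pi\xi|^2-\tr\Pi\big|=o(M),
\tag{QF}\label{eq:QF}
\end{equation}
where $\Pi$ ranges over orthogonal projections of $\R^M$.

\begin{theorem}[Universality for all symmetric convex costs]
\label{thm:convex}
Let $\mu\in\cM(K)$.  The identity
\[
\infon\E f(S_N)=V_N(f,\cstar\Ball)+o(M)
\]
holds for every sequence of even convex $1$-Lipschitz functions $f$ if and
only if \eqref{eq:QF} holds.
\end{theorem}

Inputs of types (a) and (b) satisfy \eqref{eq:QF}.  Three-wise independence
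does not suffice (Section~\ref{sec:sbp}).  Evenness cannot be dropped: for
$f(x)=x_1$ the optimum is $-N\,\E|\ip{e_1}\xi|$.

Norms such as the operator norm on matrices are not Lipschitz on the relevant
scale.  They are covered by the following result, in which the $s_k$ are
independent fair signs.

\begin{theorem}[Arbitrary norms]
\label{thm:norms}
Let $\mu\in\cM(K)$, let $\|\cdot\|$ be any sequence of norms, and put
$\ell=\E\|B_N\|$ and $V=V_N(\|\cdot\|,Z_\mu)$.  Assume that
\begin{equation}
\lim_{\tau\downarrow0}\ \limsup_N\ \ell^{-1}\,
\E\Big\|\sum_{k\le\tau N}s_k\xi_k\Big\|=0.
\label{eq:tight}
\end{equation}
Then, for every $\eta>0$,
\[
\supon\Pp(\|S_N\|\le V+\eta\ell)\to1,
\qquad
\supon\Pp(\|S_N\|\le V-\eta\ell)\to0.
\]
Under \eqref{eq:QF}, $V=V_N(\|\cdot\|,\cstar\Ball)+o(\ell)$.
\end{theorem}

If the marginals of $\xi$ are uniformly subgaussian, then \eqref{eq:tight}
holds for all norms by Talagrand's comparison theorem \cite{Tal87}.

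\subsection{Overview of the proof}
\label{sec:overview}

We divide time into a large fixed number of blocks.  On each block the signed
sum is a drift, whose time average lies in $Z_\mu$, plus a martingale.

\paragraph{The noise is always Gaussian.}
The martingale has only $O(M)$ increments in dimension $M$, and it is shaped
by the algorithm.  Even so, every $1$-Lipschitz function of it is within
$o(M)$ of its Gaussian mean.  To see this we smooth the test function and
replace one whole vector at a time.  A Hermite expansion bounds the error by
moments of $\ip\xi{\xi'}$ for two independent inputs, and \eqref{eq:class}
controls these moments.  Theorem~\ref{thm:zonoid} follows by dynamic
programming.

\paragraph{Optimal drifts are diffuse.}
Relax the constraint $|u_t|\le\cstar$ to a constraint in mean square.  For an
even convex cost, the optimal feedback is then given by odd proximal maps.
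Hence the optimal drift $u$ is an odd function of the Gaussian noise with
Lipschitz constant $O(M^{-1/2})$.  A sign with conditional mean
$\psi(\ip u\xi)$ produces the drift $m(u)=\E_\xi[\xi\psi(\ip u\xi)]$.  We show
that the Jacobian of $m$ at $u$ is nearly a multiple of the identity, and the
Gaussian Poincar\'e inequality then shows that $m(u)$ is nearly the same as
for Gaussian inputs.  This uses \eqref{eq:QF} in general.  For the cube, $u$
has i.i.d.\ coordinates and \eqref{eq:TS} is enough.

\paragraph{The online algorithm.}
Following the optimal feedback brings the state within a small multiple of
$M$ of the target cube, in Euclidean distance.  During a short final block, a
barrier potential confines the state to a small cube whose center moves to
the nearest point of the target.  This step needs only a lower bound on
$\E|\ip p\xi|$ and moment bounds for single coordinates.

\paragraph{Lower bounds.}
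We never show that the drift of an arbitrary algorithm is small.  By
convexity, it suffices to bound its inner product with the \emph{optimal}
drift $u$.  On average this is at most $\E|\ip u\xi|$, which we can compute
because $u$ is diffuse.

\subsection{Related work}
\label{sec:related}

The closest papers are \cite{FJLNW26,JL26}.  The problem
$V_N(\|\cdot\|_\infty,\cstar\Ball)$ appears in a heuristic derivation in
\cite{FJLNW26}, which also develops convex duality for the one-dimensional
problem and solves its $L^2$ version.  From \cite{JL26} we take the smooth
sign rule and the truncation of entries at $N^{1/3}$.  Both papers end with a
short correction block.  Ours uses a barrier of the kind introduced in
\cite{BS20} in place of their F\"ollmer drift.  We do not recover the
quantitative error bounds of \cite{JL26}.

For dependent or adversarial inputs, the results of
\cite{BJSS20,BJMSS21,ALS21,KRR24} concern orders of magnitude, not leading
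constants.  K{\i}z{\i}lda\u{g} and Li \cite{KL26} determine the order of the
online threshold for Gaussian matrices in operator norm.  Huang, Sellke, and
Sun \cite{HSS26} treat offline Lipschitz algorithms with Gaussian inputs.

Our two conditions are familiar elsewhere.  Thin shell makes most
one-dimensional marginals Gaussian \cite{Sud78,DF84}, and Hall and Li
\cite{HL93} showed that regression on a uniformly random direction is nearly
linear.  Proposition~\ref{prop:response} is a statement of this kind for the
non-uniform directions produced by optimal controls.  Condition
\eqref{eq:QF} is the concentration of quadratic forms used by Bai and Zhou
\cite{BZ08} and Yaskov \cite{Yas16} for the Marchenko--Pastur law.  Gaussian
smoothing combined with a $\chi^2$ or Hermite computation is used in the
Wasserstein central limit theorems of Zhai \cite{Zha18} and Bonis
\cite{Bon20}.

\paragraph{Organization.}
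Section~\ref{sec:control} sets up the control problems.
Section~\ref{sec:noise} treats the noise and proves
Theorem~\ref{thm:zonoid}, and Section~\ref{sec:drift} treats the drift.
Sections~\ref{sec:algorithm} and~\ref{sec:lower} prove
Theorem~\ref{thm:main}.  Section~\ref{sec:general} proves
Theorems~\ref{thm:convex} and~\ref{thm:norms}, and Section~\ref{sec:sbp}
returns to the perceptron.

\section{The Brownian control problem}
\label{sec:control}

Constants $C$ may depend on $\alpha$, $K$, and parameters that are fixed
before $N\to\infty$.  We write $G,G_1,G_2,\ldots$ for independent standard
Gaussian vectors, $\sg$ for a standard Gaussian scalar, and $\|\cdot\|_F$ for
the Hilbert--Schmidt norm.  The only fact we import about $\cR$ is that it is
finite, continuous, and strictly decreasing on $(0,\infty)$; see
\cite[Proposition~2.1 and Lemma~7.1]{JL26}, which rest on \cite{FJLNW26}.

\subsection{Online algorithms and zonoids}

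An online algorithm comes with a filtration $(\cF_k)$ such that $\xi_k$ is
independent of $\cF_{k-1}$ and $(\xi_k,\eps_k)$ is $\cF_k$-measurable.  Its
drift and noise are
\[
u_k:=\E[\eps_k\xi_k\mid\cF_{k-1}],
\qquad
\cN_k:=\sum_{j\le k}(\eps_j\xi_j-u_j).
\]
The set $Z_\mu$ is symmetric, convex, and compact, with support function
$h_\mu(p)=\E|\ip p\xi|$.  Thus $u_k\in Z_\mu$.  Conversely, the drift
$\E[\psi(\xi)\xi]$ is realized by a sign with conditional mean $\psi(\xi_k)$.
By \eqref{eq:class} and the inequalities of H\"older and Minkowski,
\begin{equation}
c_0\Ball\subset Z_\mu\subset\Ball,\quad c_0:=K^{-1/2},
\qquad
\E|\xi|^4\le KM^2,
\qquad
\E\ip\xi{\xi'}^4\le K^2M^2,
\label{eq:basic}
\end{equation}
where $\xi'$ is an independent copy.  Every algorithm satisfies
\begin{equation}
\E|S_N|^2\le2N^2+2NM\le CM^2.
\label{eq:L2}
\end{equation}

\subsection{Block controls}

Fix a number of blocks $J$ and a block length $L>0$.  A \emph{block control}
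is a sequence of square-integrable vectors $y_j=y_j(G_1,\ldots,G_j)$.  Its
trajectory is
\begin{equation}
x_0=0,\qquad z_j=x_{j-1}+\sqrt L\,G_j,\qquad x_j=z_j+y_j,\qquad 1\le j\le J.
\label{eq:block}
\end{equation}
Let $P_tf(x):=\E f(x+\sqrt t\,G)$ and, for a given $Z$, let
$Qf(x):=\min_{y\in LZ}f(x+y)$.  Both operators are monotone and do not
increase Lipschitz constants.  By dynamic programming,
\[
w_J(f,Z):=(P_LQ)^Jf(0)=\inf\{\E f(x_J):y_j\in LZ\text{ for all }j\}.
\]

\begin{lemma}
\label{lem:block}
Let $Z\subset\Ball$, let $f$ be $1$-Lipschitz, and let $L=\lfloor N/J\rfloor$
with $J$ fixed.  Then
\[
w_J(f,Z)-o(M)\le V_N(f,Z)\le w_J(f,Z)+L+o(M).
\]
If $f$ is even and convex, then $V_T(f,Z)$ is nondecreasing in $T$.
\end{lemma}

\begin{proof}
Changing the horizon from $N$ to $JL$ changes the value by at most
$J+\sqrt{JM}$.  The integral of a control over one block lies in $LZ$, so
backward induction gives $w_J\le V_{JL}$.  Conversely, given a block control,
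use the constant drift $y_j/L$ during block $j+1$.  The terminal point is
$z_J=x_J-y_J$, so $V_{JL}\le w_J+L$.

For the last claim, replace a control $u(B)$ by $\frac12(u(B)-u(-B))$.  This
does not increase the cost, and it makes the state centered at all times.
Now condition the terminal state on the Brownian increments after time $s$.
The result is the terminal state of a $Z$-valued control on $[s,T]$ started
from zero.  Jensen's inequality gives $V_{T-s}\le V_T$.
\end{proof}

\subsection{Regularity of optimal controls}

Call a block control \emph{$c$-admissible} if $\E|y_j|^2\le c^2L^2$ for all
$j$.  Let $\bar w_J(f,c)$ be the infimum of $\E f(x_J)$ over such controls.
Multiplying a control by a constant shows that, for $1$-Lipschitz $f$,
\begin{equation}
|\bar w_J(f,c)-\bar w_J(f,c')|\le JL\,|c-c'|.
\label{eq:continuity}
\end{equation}
If $f$ is convex and a continuous-time control has $\E|u_t|^2\le c^2$, then
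\begin{equation}
\bar w_J(f,c)\le\E f\Big(B_{JL}+\int_0^{JL}u_t\dd t\Big).
\label{eq:to-block}
\end{equation}
Indeed, let $\sqrt L\,G_j$ be the increment of $B$ over block $j$, take
$y_j=\E[\int_{(j-1)L}^{jL}u_t\dd t\mid G_1,\ldots,G_j]$, and apply Jensen's
inequality.

\begin{definition}
A block control is \emph{regular} if $x_j=T_j(z_j)$, where $T_j$ is odd and
both $T_j$ and $T_j-\mathrm{id}$ are $1$-Lipschitz.  It is \emph{separable} if,
moreover, each $T_j$ applies one scalar function to every coordinate.
\end{definition}

For a regular control, induction shows that $y_j$ is odd in
$(G_1,\ldots,G_j)$, and that perturbing each $G_i$ by $v_i$ moves $y_j$ by at
most $\sqrt L\sum_{i\le j}|v_i|$.  Hence
\begin{equation}
y_j\text{ is an odd, $\sqrt{JL}$-Lipschitz function of }(G_1,\ldots,G_j).
\label{eq:lip}
\end{equation}
For a separable control, the coordinates of the trajectory are i.i.d.

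\begin{lemma}
\label{lem:regular}
In any dimension, let $f$ be even and convex with at most quadratic growth,
and let $c,\gamma>0$.  There are a regular $c$-admissible control $y$ and
numbers $\lambda_j\ge\gamma$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em,itemsep=0pt]
\item $\E f(x_J)\le\bar w_J(f,c)+\gamma Jc^2L^2$.
\item $\lambda_j=\gamma$ unless $\E|y_j|^2=c^2L^2$.
\item Every block control $y'$, with terminal point $x_J'$, satisfies
\[
\E f(x_J')\ge\E f(x_J)-\sum_j\lambda_j\,\E\ip{y_j}{y_j'-y_j}.
\]
\end{enumerate}
If $f(x)=\sum_i\varphi(x_i)$, the control is separable.
\end{lemma}

\begin{proof}
Minimize $\E f(x_J)+\frac\gamma2\sum_j\E|y_j|^2$ over $c$-admissible controls.
This is a continuous strongly convex functional on a closed convex subset of
a Hilbert space, so it has a minimizer $y$, and (a) follows.  The zero control
satisfies the $J$ constraints strictly.  The Kuhn--Tucker theorem therefore
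gives $\lambda_j\ge\gamma$ satisfying (b) such that $y$ minimizes
\[
\E f(x_J)+\sum_j\frac{\lambda_j}2\E|y_j|^2
\]
over all block controls.  Its first-order condition is (c).

This unconstrained problem has a unique minimizer, which dynamic programming
identifies.  Start with $g_J=f$ and set
\[
\widehat g_j(z)=\min_x\Big\{g_j(x)+\frac{\lambda_j}2|x-z|^2\Big\},
\qquad g_{j-1}=P_L\widehat g_j.
\]
Then $x_j=T_j(z_j)$, where $T_j(z)$ is the minimizing $x$.  Every $g_j$ is
even and convex.  So $T_j$ is an odd proximal map, and both a proximal map and
its difference from the identity are $1$-Lipschitz.  Finally, the recursion
preserves the form $\sum_i\varphi(x_i)$.
\end{proof}

\section{A Gaussian approximation for dependent signings}
\label{sec:noise}

\begin{proposition}
\label{prop:noise}
For every $\eta>0$ there is $C=C(\eta,\alpha,K)$ with the following property.
For all large $N$, all $\mu\in\cM(K)$, all online algorithms, all integers
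$L\le N$, and all $1$-Lipschitz $f$,
\[
\Pp\big(|f(\cN_L)-P_Lf(0)|>\eta M\big)\le C/N.
\]
\end{proposition}

\subsection{Replacing one vector}

\begin{lemma}
\label{lem:one-step}
Let $f$ be $1$-Lipschitz and $t\ge\eta^2M$.  Let $Y$ be centered, with
$|Y|\le2A\sqrt M$, $\Cov Y\preceq I$, and $\E\ip pY^4\le16K|p|^4$ for all $p$.
Then, for every $x$ and with $C=C(\eta,A,K)$,
\begin{align}
|\E P_tf(x+Y)-P_{t+1}f(x)|&\le t^{-1/2}\|I-\Cov Y\|_F+CM^{-1/4},
\label{eq:bias}\\
\Var\big(P_tf(x+Y)\big)&\le C.
\label{eq:var}
\end{align}
\end{lemma}

\begin{proof}
Put $F=P_tf$ and $\Phi=f(x+\sqrt t\,G)-F(x)$.  The Hermite expansion of $\Phi$
and the Gaussian Poincar\'e inequality give
\begin{equation}
\sum_{q\ge1}\frac{t^q}{q!}\|D^qF(x)\|_F^2=\E\Phi^2\le t.
\label{eq:hermite}
\end{equation}
Let $e(y)=\exp(\ip yG/\sqrt t-|y|^2/(2t))$, so that
$F(x+y)-F(x)=\E[\Phi e(y)]$.  Write $e_q(y)$ for the projection of $e(y)$ onto
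Hermite polynomials of degree at least $q$.  Then $r_q(y):=\E[\Phi e_q(y)]$ is
the remainder of the Taylor expansion of $F(x+y)$ after the terms of degree
less than $q$.  For $q\in\{2,3\}$ and $|y|,|y'|\le2A\sqrt M$,
\begin{equation}
|\E\,e_q(y)e_q(y')|
=\Big|\sum_{n\ge q}\frac{\ip y{y'}^n}{n!\,t^n}\Big|
\le C\,\frac{|\ip y{y'}|^q}{t^q}.
\label{eq:kernel}
\end{equation}
An independent copy $Y'$ satisfies $\E\ip Y{Y'}^4\le CM^2$, as in
\eqref{eq:basic}.  Cauchy--Schwarz in $G$, followed by \eqref{eq:hermite} and
\eqref{eq:kernel}, gives
\[
|\E r_3(Y)|^2\le t\cdot Ct^{-3}\,\E|\ip Y{Y'}|^3\le CM^{-1/2}.
\]
Therefore
\[
\E F(x+Y)=F(x)+\tfrac12\ip{D^2F(x)}{\Cov Y}+O(M^{-1/4}).
\]
By \eqref{eq:hermite} at time $s\ge t$, we have
$|\Delta^2P_sf|\le M\|D^4P_sf\|_F\le CM^{-1/2}$.  The heat equation then gives
\[
P_{t+1}f(x)=F(x)+\tfrac12\Delta F(x)+O(M^{-1/2}).
\]
Since $\|D^2F\|_F\le\sqrt{2/t}$, subtracting proves \eqref{eq:bias}.

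For the variance, put $v=\E r_2(Y)^2$.  Then
$v=\E_G\big[\Phi\,\E_Y[r_2(Y)e_2(Y)]\big]$, so
\[
v^2\le t\cdot Ct^{-2}\,\E\big[|r_2(Y)r_2(Y')|\ip Y{Y'}^2\big]
\le Ct^{-1}v\,\big(\E\ip Y{Y'}^4\big)^{1/2}\le Cv.
\]
The linear term $\ip{\nabla F(x)}Y$ has variance at most one, and
\eqref{eq:var} follows.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Let $A\ge1$ be a large constant.  Write $\eps_k\xi_k-u_k=Y_k+Y_k^\circ$, where
$Y_k$ is $\eps_k\xi_k\1_{\{|\xi_k|\le A\sqrt M\}}$ minus its conditional mean
given $\cF_{k-1}$.  That mean has norm at most one, and conditionally $Y_k$
satisfies the hypotheses of Lemma~\ref{lem:one-step}.  For a unit vector $p$,
Cauchy--Schwarz and \eqref{eq:basic} give
\[
\E\big[\ip p\xi^2\1_{\{|\xi|>A\sqrt M\}}\big]\le K/A^2.
\]
Hence $\|I-\Cov(Y_k\mid\cF_{k-1})\|_F\le K\sqrt M/A^2+1$.

Consider
\[
X_k:=(P_{\eta^2M+L-k}f)(Y_1+\cdots+Y_k),\qquad0\le k\le L.
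\]
Since $|P_{\eta^2M}f-f|\le\eta M$, the endpoints $X_0$ and $X_L$ are within
$\eta M$ of $P_Lf(0)$ and $f(\sum_kY_k)$, respectively.  By \eqref{eq:bias},
the predictable part of $X_L-X_0$ is at most $NK/(\eta A^2)+o(M)$ in absolute
value.  This is below $\eta M$ if $A$ is large.  By \eqref{eq:var}, the
martingale part has variance at most $CN$, so it exceeds $\eta M$ in absolute
value with probability at most $C/N$.

It remains to bound $W_k:=\sum_{j\le k}Y_j^\circ$.  The increments of
$|W_k|^2$ are $|Y_k^\circ|^2+2\ip{Y_k^\circ}{W_{k-1}}$.  Their conditional
means are at most $KM/A^2$.  Their second moments are at most
$CM^2+8\E|W_{k-1}|^2\le CM^2$.  By Chebyshev's inequality for the martingale
part,
\[
|W_L|^2\le NKM/A^2+\eta^2M^2
\]
outside an event of probability $C/N$.  For large $A$ this gives
$|W_L|\le2\eta M$.  The total error is at most $6\eta M$, and $\eta$ was
arbitrary.
\end{proof}

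\begin{proof}[Proof of Theorem~\ref{thm:zonoid}]
Fix $J$ and $\eta$, and put $L=\lfloor N/J\rfloor$ and $Z=Z_\mu$.  Every
inequality below holds outside an event of probability $O(1/N)$.  The fewer
than $J$ arrivals after time $JL$ change $f$ by at most $\eta M$, by
Chebyshev's inequality.

For the lower bound, let $g_J=f$ and $g_{j-1}=P_LQg_j$.  The drift accumulated
by any algorithm in block $j$ lies in $LZ$.  Proposition~\ref{prop:noise},
applied conditionally on $\cF_{(j-1)L}$, gives
\[
g_j(S_{jL})\ge(Qg_j)\big(S_{(j-1)L}+\cN_{jL}-\cN_{(j-1)L}\big)
\ge g_{j-1}(S_{(j-1)L})-\eta M/J.
\]
Thus $f(S_N)\ge w_J(f,Z)-2\eta M$.

For the upper bound, let $g_J=f$ and $g_{j-1}=QP_Lg_j$.  At the start of block
$j$, choose $y$ from a fixed finite $1$-net of $LZ$ to minimize
$P_Lg_j(S_{(j-1)L}+y)$.  Realize the drift $y/L$ at every step of the block.
Proposition~\ref{prop:noise} gives
\[
g_j(S_{jL})\le g_{j-1}(S_{(j-1)L})+1+\eta M/J.
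\]
Since $Qg\le g$ and $f\le Qf+L$, we have $g_0(0)\le w_J(f,Z)+L$.  Thus
$f(S_N)\le w_J(f,Z)+L+J+2\eta M$.

Take $J$ large and apply Lemma~\ref{lem:block} to obtain both probability
bounds.  The statement about expectations follows from them and
\eqref{eq:L2}.
\end{proof}

\section{Realizing a diffuse drift}
\label{sec:drift}

\begin{definition}
A sequence of random vectors $u\in\R^M$ is \emph{diffuse} if $\E|u|^2=1$ and
$u$ is an odd function of a standard Gaussian vector with Lipschitz constant
$O(M^{-1/2})$.
\end{definition}

Let $\psi:\R\to\R$ be smooth and odd, with $\psi,\psi',\psi''$ bounded, and set
\begin{equation}
m(p):=\E[\xi\,\psi(\ip p\xi)],
\qquad
a:=\E\psi'(\sg)=\E[\sg\psi(\sg)].
\label{eq:m}
\end{equation}
The Jacobian is $Dm(p)=\E[\xi\xi^\top\psi'(\ip p\xi)]$.  In particular, $m$ is
$\|\psi'\|_\infty$-Lipschitz.

\begin{proposition}
\label{prop:response}
Let $\mu\in\cM(K)$ and let $u$ be diffuse.
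\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item If $u$ has i.i.d.\ coordinates, then
$\E h_\mu(u)=\cstar\E|\xi|/\sqrt M+o(1)$.  If also \eqref{eq:TS} holds, then
$\E|m(u)-au|^2\to0$.
\item If \eqref{eq:QF} holds, then $\E h_\mu(u)\to\cstar$ and
$\E|m(u)-au|^2\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $u,\xi,\xi'$ independent.  For every constant $b$, the vector $m(u)-bu$ is
an odd function of a Gaussian vector, so it is centered.  Applying the
Gaussian Poincar\'e inequality to each coordinate and summing,
\begin{equation}
\E|m(u)-bu|^2\le\frac CM\,\E\|Dm(u)-bI\|_F^2.
\label{eq:poincare}
\end{equation}

(i) The variables $\sqrt M u_i$ are i.i.d.\ and centered, with variance one.
As Lipschitz functions of a Gaussian vector, they have bounded third moments.
Given $\xi$, the Wasserstein Berry--Esseen inequality \cite{CGS11} yields
\[
\Big|\E_u|\ip u\xi|-\cstar\frac{|\xi|}{\sqrt M}\Big|
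\le C\frac{\|\xi\|_\infty}{\sqrt M}.
\]
Since $\E\|\xi\|_\infty\le(KM)^{1/4}$, the first claim follows.

Now assume \eqref{eq:TS}, and put
\[
\Gamma(\xi,\xi'):=\E_u\big[(\psi'(\ip u\xi)-a)(\psi'(\ip u{\xi'})-a)\big].
\]
In probability, $|\xi|^2/M\to1$, $\ip\xi{\xi'}/M\to0$, and
$\|\xi\|_\infty/\sqrt M\to0$.  By Lyapunov's central limit theorem, the
conditional law of $(\ip u\xi,\ip u{\xi'})$ given $(\xi,\xi')$ converges in
probability to the standard Gaussian law on $\R^2$.  Hence the bounded
variable $\Gamma$ tends to zero in probability.  By isotropy and
\eqref{eq:basic},
\[
\frac1M\E\|Dm(u)-aI\|_F^2
=\frac1M\E\big[\ip\xi{\xi'}^2\,\Gamma(\xi,\xi')\big]
\le K(\E\Gamma^2)^{1/2}\longrightarrow0.
\]
Apply \eqref{eq:poincare} with $b=a$.

(ii) Let $\Lambda$ be the supremum of $\E|\xi^\top H\xi-\tr H|$ over symmetric
$H$ with $\|H\|_F\le1$.  We first show that $\Lambda=o(\sqrt M)$.  Split the
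spectrum of $H$ at absolute value $t/\sqrt M$.  The large part has trace norm
at most $\sqrt M/t$.  The small part is $t/\sqrt M$ times a difference of two
convex combinations of projections.  So \eqref{eq:QF} gives
$\Lambda\le2\sqrt M/t+t\cdot o(\sqrt M)$, and $t$ is arbitrary.

Put $a(p)=\E\psi'(\ip p\xi)$.  For symmetric $H$,
\[
\ip{Dm(p)-a(p)I}H=\E\big[(\xi^\top H\xi-\tr H)\,\psi'(\ip p\xi)\big],
\]
so $\|Dm(p)-a(p)I\|_F\le\|\psi'\|_\infty\Lambda$.  The function $a(\cdot)$ is
$\|\psi''\|_\infty$-Lipschitz, so $\Var a(u)\le C/M$.  With $b=\E a(u)$,
inequality \eqref{eq:poincare} becomes
\begin{equation}
\E|m(u)-bu|^2\le C(\Lambda^2+1)/M\longrightarrow0.
\label{eq:linear}
\end{equation}
Let $W=\ip u\xi$, which is symmetric with variance one.  Pairing $m(u)-bu$
with $u$ gives
\[
\E[W\psi(W)]-\E\psi'(W)\longrightarrow0.
\]
This holds for every admissible $\psi$.  Taking $\psi(x)=\sin(tx)$ shows that
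the characteristic function $\chi$ of any limit law of $W$ satisfies
$\chi'(t)=-t\chi(t)$.  Thus $W$ converges in law to $\sg$.  Consequently
$b=\E\psi'(W)\to a$ and $\E h_\mu(u)=\E|W|\to\cstar$.  Together with
\eqref{eq:linear}, this proves (ii).
\end{proof}

\section{The online algorithm}
\label{sec:algorithm}

\subsection{Following a regular control}

Fix $J$ and $c<\cstar$, and let $L$ be an integer with $N/2\le JL\le N$.  Take
a regular $c$-admissible control with maps $T_j$, and put
$\sigma_j=(\E|y_j|^2)^{1/2}$.  Let $\psi(x)=\tanh(Ax)$, with the constant $A$
so large that $a>c$ in \eqref{eq:m}.  This is possible because
$\E|\sg|=\cstar$.

\medskip\noindent
\textbf{Tracking rule.}  Use fair signs in the first block.  For $1\le j<J$,
compute
\[
p_j=\frac{T_j(S_{jL})-S_{jL}}{\sigma_j}
\]
at the end of block $j$.  Give each vector $\xi_k$ of block $j+1$ a random sign
with conditional mean
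\[
\frac{\sigma_j}{aL}\,\psi(\ip{p_j}{\xi_k})\in[-1,1].
\]
If $\sigma_j=0$, use fair signs.  The rule does not depend on $\mu$.

\begin{proposition}
\label{prop:tracking}
Let $\mu\in\cM(K)$.  Assume either \eqref{eq:QF}, or that \eqref{eq:TS} holds
and the control is separable.  For every $1$-Lipschitz $f$ and $\eta>0$, the
tracking rule satisfies
\[
\Pp\big(|f(S_{JL})-\E f(z_J)|>\eta M\big)=O(1/N),
\]
where $z_J$ is defined by \eqref{eq:block}.
\end{proposition}

\begin{proof}
The total drift in block $j+1$ is $b_j(S_{jL})$, where
\[
b_j(x)=\frac{\sigma_j}a\,m\Big(\frac{T_j(x)-x}{\sigma_j}\Big),
\]
and $b_j=0$ if $j=0$ or $\sigma_j=0$.  Each $b_j$ is
$(\|\psi'\|_\infty/a)$-Lipschitz.  Define
\[
z_0'=0,\qquad z_{j+1}'=z_j'+b_j(z_j')+\sqrt L\,G_{j+1}.
\]
The functions $g_J=f$ and $g_j(x)=(P_Lg_{j+1})(x+b_j(x))$ have Lipschitz
constants independent of $N$, and $g_0(0)=\E f(z_J')$.  Applying
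Proposition~\ref{prop:noise} to $g_{j+1}$ in each block shows that
$|f(S_{JL})-\E f(z_J')|\le\eta M/2$ with probability $1-O(1/N)$.

Since $z_1'=z_1$ and $z_{j+1}=z_j+y_j+\sqrt L\,G_{j+1}$,
\[
\E|z_{j+1}'-z_{j+1}|\le C\,\E|z_j'-z_j|+\E|b_j(z_j)-y_j|.
\]
The last term equals $(\sigma_j/a)\,\E|m(u)-au|$ with $u=y_j/\sigma_j$.  We
claim that it is $o(M)$.  Along a subsequence with $\sigma_j=o(M)$ this is
clear, because $|m|\le1$.  Along a subsequence with $\sigma_j\asymp M$, the
vector $u$ is diffuse by \eqref{eq:lip}, and
Proposition~\ref{prop:response} applies.  Induction now gives
$\E|z_J'-z_J|=o(M)$.
\end{proof}

\subsection{Confining the final block}

The next lemma converts a small Euclidean error into a small $\ell^\infty$
error.  Let $\mathfrak t\le K$ be the largest value, over coordinates $i$, of
$\E[\xi_{1,i}^4\1_{\{|\xi_{1,i}|>N^{1/3}\}}]$.

\begin{lemma}
\label{lem:barrier}
For every $\rho>0$ there is $\tau_0=\tau_0(\rho,\alpha,K)\in(0,1)$ with the
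following property.  If $1\le n\le\tau_0N$ and $|z|\le c_0n/4$, then an online
algorithm achieves
\[
\E\Big(\frac1{\sqrt N}\Big\|z+\sum_{k\le n}\eps_k\xi_k\Big\|_\infty-\rho\Big)_+
\le C(\alpha,K)\Big(\frac{\mathfrak t\,n}N\Big)^{1/4}+o(1),
\]
uniformly in $z$, $n$, and $\mu\in\cM(K)$.  It does not depend on $\mu$ and
uses $O(M)$ operations per arrival.
\end{lemma}

\begin{proof}
Let $r=\rho\sqrt N$ and
$\zeta_{k,i}=\xi_{k,i}\1_{\{|\xi_{k,i}|\le N^{1/3}\}}$.  On $(-1,1)^M$ define
\[
\Psi(U)=\sum_i\phi(U_i),\qquad\phi(w)=(1-w^2)^{-12}-1.
\]
Starting from $U^{(0)}=0$, set
\[
\eps_k=-\operatorname{sign}\ip{\nabla\Psi(U^{(k-1)})}{\xi_k},
\qquad
U^{(k)}=U^{(k-1)}+\frac{\eps_k\zeta_k+z/n}r,
\]
breaking ties arbitrarily.  Stop once $\Psi>\theta r^2$, and use arbitrary
signs afterwards.  The constant $\theta=\theta(K)>0$ is chosen below.

Consider one step from a state $U$ with $\Psi(U)\le\theta r^2$, and condition
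on the past.  Let $v$ be the increment of $U$, and put $d_i=1-U_i^2$ and
$\sigma=|\nabla\Psi(U)|/r$.  Then
\begin{equation}
\sum_id_i^{-12}\le CN,\qquad d_i^{-1}\le CN^{1/12},\qquad
\|v\|_\infty\le CN^{-1/6}.
\label{eq:sizes}
\end{equation}
So for large $N$ the step changes each $d_i$ by a factor of at most two.  We
have $\phi'(U_i)=24U_id_i^{-13}$ and $\phi''(U_i)\le648\,d_i^{-14}$.  By
Taylor's formula, the increment of $\Psi$ is at most $\Delta_1+\Delta_2$, where
\[
\Delta_1=\ip{\nabla\Psi(U)}v,\qquad\Delta_2=C_1\sum_id_i^{-14}v_i^2.
\]
Here and below, $C_1$ and $C_2$ are absolute constants.

Each coordinate of $\xi_k-\zeta_k$ has absolute mean at most $K/N$.  Since
$h_\mu(p)\ge c_0|p|$,
\[
\E\Delta_1\le\sigma\big(-c_0+c_0/4+K\sqrt M/N\big)\le-c_0\sigma/2.
\]
Next, $\E v_i^2\le4/r^2$.  If $|U_i|>1/2$, then $d_i^{-13}\le|\phi'(U_i)|$ and
$d_i^{-2}\le\phi(U_i)$.  By Cauchy--Schwarz, the sum of $d_i^{-14}$ over these
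coordinates is at most $|\nabla\Psi|\Psi^{1/2}\le\sqrt\theta\,\sigma r^2$.  The
other coordinates have $d_i\ge3/4$.  So, for small $\theta$,
\[
\E\Delta_2\le C_2M/r^2+c_0\sigma/8.
\]

By \eqref{eq:sizes}, $|\Delta_1|+\Delta_2\le CN^{11/12}$ and
$\sigma\le CN^{7/12}$.  Also $\E|\xi_k-\zeta_k|^2\le KMN^{-2/3}$.  Hence
\[
\E\Delta_1^2\le CN^{1/3}\sigma^2\le CN^{11/12}\sigma,
\qquad
\E\Delta_2^2\le CN^{11/12}\,\E\Delta_2.
\]
Take $\lambda=N^{-23/24}$.  Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
\E e^{\lambda(\Delta_1+\Delta_2)}\le1+2\lambda C_2M/r^2
\]
for large $N$.  Thus $\exp(\lambda\Psi(U^{(k)})-2\lambda C_2Mk/r^2)$ is a
supermartingale up to the stopping time.  Choose $\tau_0$ so that
$4C_2Mn\le\theta r^4$.  The algorithm then stops with probability at most
\[
\exp(-\lambda\theta r^2/2)=\exp(-\theta\rho^2N^{1/24}/2).
\]
By \eqref{eq:L2}, this event contributes $o(1)$ to the expectation.

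If the algorithm does not stop, then
$\|z+\sum_k\eps_k\zeta_k\|_\infty=r\|U^{(n)}\|_\infty<r$.  The discarded entries
add at most $\max_i\sum_{k\le n}|\xi_{k,i}-\zeta_{k,i}|$.  We bound this as in
\cite[Section~4.6]{JL26}, using only independence across $k$.  Each row sum has
mean at most $K$ and fourth central moment at most
$C[(n\mathfrak tN^{-2/3})^2+n\mathfrak t]\le Cn\mathfrak t$.  Summing fourth
moments over the rows shows that the expected maximum is at most
$K+C(Mn\mathfrak t)^{1/4}$.
\end{proof}

\subsection{Choosing the parameters}

Write $d_\kappa(x):=(|x|-\kappa)_+$ for $x\in\R$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Choose $\kappa_0>R_\alpha$ and $\rho>0$ with $\kappa_0+\rho<\kappa$.  By
continuity of $\cR$, there is $c_1<\cstar/\sqrt\alpha$ with
$\cR(c_1)<\kappa_0$.  Take $0<\tau<\min\{\tau_0,1/4\}$ so small that
\begin{equation}
c_1\sqrt{\alpha/(1-\tau)}<\cstar.
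\label{eq:budget}
\end{equation}

Apply Lemma~\ref{lem:regular} in dimension one, with cost $d_{\kappa_0}^2$,
block length $1/J$, budget $c_1$, and $\gamma=1$.  The optimal value is zero by
\eqref{eq:to-block}.  We obtain scalar maps $t_1,\ldots,t_J$, independent of
$N$, whose trajectory satisfies
\[
\E\,d_{\kappa_0}(\widehat x_J)^2\le c_1^2/J,
\qquad
\E\,\widehat y_j^{\,2}\le c_1^2/J^2.
\]
Put $L=\lfloor(1-\tau)N/J\rfloor$ and $T_j(x)_i=\sqrt{JL}\,t_j(x_i/\sqrt{JL})$.
This is a separable control with $\E|y_j|^2\le c_1^2L^2M/(JL)$.  By
\eqref{eq:budget}, it is $c$-admissible for a fixed $c<\cstar$ and all large
$N$.

Let $f$ be the Euclidean distance to the cube
$\mathcal C=\kappa_0\sqrt N\,[-1,1]^M$.  For a large fixed $J$,
\[
\E f(z_J)\le\sqrt{MN}\,\big(c_1/\sqrt J+c_1/J\big)\le c_0\tau N/8.
\]
Run the tracking rule for $JL$ steps, and let $n=N-JL\ge\tau N$.  By
Proposition~\ref{prop:tracking}, the event $E=\{f(S_{JL})>c_0n/4\}$ has
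probability $O(1/N)$.  On $E$, finish with arbitrary signs.  Otherwise let $z$
be $S_{JL}$ minus its nearest point in $\mathcal C$, and run the algorithm of
Lemma~\ref{lem:barrier}.

Burkholder's inequality gives $\E\|\cN_N\|_\infty^4\le CMN^2$, and the total
drift has norm at most $N$.  Therefore
\[
\E\big[\|S_N\|_\infty\1_E\big]\le N\,\Pp(E)+CN^{3/4}\,\Pp(E)^{3/4}=O(1).
\]
Combining this with Lemma~\ref{lem:barrier},
\[
\E(D_{M,N}-\kappa_0-\rho)_+\le C(\alpha,K)(\mathfrak t\,\tau)^{1/4}+o(1).
\]
By Markov's inequality, $\Pp(D_{M,N}>\kappa)$ is at most this quantity divided
by $\kappa-\kappa_0-\rho$.  Choosing $\tau$ small gives the bound $\delta$.
Under uniform integrability, $\mathfrak t\to0$.  Both stages cost $O(M)$ per
arrival, given the functions $t_j$ and the numbers $\E\widehat y_j^{\,2}$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\begin{lemma}
\label{lem:lower}
Let $\mu\in\cM(K)$ and let $f$ be even, convex, and $1$-Lipschitz.  Fix $J$ and
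$c$, and put $L=\lfloor N/J\rfloor$.  Assume one of the following:
\begin{enumerate}[label=(\roman*),leftmargin=2.4em,itemsep=0pt]
\item $f(x)=\sum_i\varphi(x_i)$, $\E|\xi|/\sqrt M\to\beta$, and $c>\beta\cstar$;
\item \eqref{eq:QF} holds and $c>\cstar$.
\end{enumerate}
Then the control of Lemma~\ref{lem:regular} with $\gamma=N^{-3}$ satisfies
\[
V_N(f,Z_\mu)\ge\E f(x_J)-o(M).
\]
\end{lemma}

\begin{proof}
Let $y'$ be any block control with $y_j'\in LZ_\mu$.  Along any subsequence on
which $\E|y_j|^2=c^2L^2$, the vector $y_j/(cL)$ is diffuse by \eqref{eq:lip}.
In case (i) its coordinates are i.i.d.  Proposition~\ref{prop:response} gives,
for large $N$ and uniformly in $y'$,
\[
\E\ip{y_j}{y_j'}\le cL^2\,\E h_\mu\Big(\frac{y_j}{cL}\Big)\le c^2L^2=\E|y_j|^2.
\]
When $\E|y_j|^2<c^2L^2$, we have $\lambda_j=\gamma$, and
$\lambda_j\E\ip{y_j}{y_j'-y_j}\le\gamma cL^2=o(1)$.  Now
Lemma~\ref{lem:regular}(c) gives $w_J(f,Z_\mu)\ge\E f(x_J)-o(1)$.  Apply
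Lemma~\ref{lem:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume $0\le\kappa<R_{\alpha/\beta^2}=\cR(\beta\cstar/\sqrt\alpha)$.
Choose $c_1>\beta\cstar/\sqrt\alpha$ with $\kappa<\cR(c_1)$, and let
\[
\omega:=\inf\Big\{\E\,d_\kappa\Big(B_1+\int_0^1u_t\dd t\Big):
\E u_t^2\le c_1^2\text{ for a.e.\ }t\Big\}.
\]
The admissible controls form a bounded closed convex subset of
$L^2(\mathrm dt\otimes\Pp)$, and the objective is convex and continuous.  So
the infimum is attained, and $\kappa<\cR(c_1)$ forces $\omega>0$.

The function
\[
f(x)=\sqrt{N/M}\,\sum_id_\kappa(x_i/\sqrt N)
\]
is even, convex, and $1$-Lipschitz, and $D_{M,N}\le\kappa$ means $f(S_N)=0$.
Apply Lemma~\ref{lem:lower}(i) with $\beta\cstar<c<c_1\sqrt\alpha$.  The control
is separable, so its first coordinate satisfies $\E y_{j,1}^2\le c^2L^2/M$.

Divide space by $\sqrt N$ and time by $N$, and spread $y_{j,1}$ uniformly over
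block $j+1$.  This gives a one-dimensional control with
$\E u_t^2\le c^2N/M\le c_1^2$.  Its terminal point differs from
$x_{J,1}/\sqrt N$ by at most $c_1/J+o(1)$ in $L^1$.  For a large fixed $J$ and
all large $N$, we conclude that
\[
V_N(f,Z_\mu)\ge\sqrt{MN}\,\big(\omega-c_1/J-o(1)\big)\ge\tfrac12\omega\sqrt{MN}.
\]
Theorem~\ref{thm:zonoid} gives $\Pp(f(S_N)=0)=O(1/N)$, uniformly over online
algorithms.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Put $\beta_N=\E|\xi|/\sqrt M$.  By \eqref{eq:basic} and H\"older's inequality,
$\beta_N\in[c_0,1]$.  Since $\E(|\xi|/\sqrt M-1)^2=2(1-\beta_N)$, and
$|\xi|/\sqrt M$ is uniformly integrable, \eqref{eq:TS} is equivalent to
$\beta_N\to1$.  Along a subsequence with $\beta_N\to\beta$, part (ii) gives
\[
\liminf_N\infon\E D_{M,N}\ge R_{\alpha/\beta^2}\ge R_\alpha.
\]
The last inequality is strict if $\beta<1$.  This proves the general lower
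bound and the necessity of \eqref{eq:TS}.  Sufficiency follows from part (i).
\end{proof}

\section{General costs and norms}
\label{sec:general}

\subsection{Symmetric convex costs}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\emph{Sufficiency.}  Assume \eqref{eq:QF}.  Fix $J$ and $c<\cstar<c'$, and put
$L=\lfloor N/J\rfloor$.  Lemma~\ref{lem:lower}(ii) gives
\[
V_N(f,Z_\mu)\ge\bar w_J(f,c')-o(M).
\]
Next, track the control of Lemma~\ref{lem:regular} with budget $c$ and
$\gamma=N^{-3}$.  Since $\E f(z_J)\le\E f(x_J)+L$,
Proposition~\ref{prop:tracking} and the lower bound in
Theorem~\ref{thm:zonoid} give
\[
V_N(f,Z_\mu)\le\bar w_J(f,c)+L+o(M).
\]
Letting $c,c'\to\cstar$ and using \eqref{eq:continuity},
\begin{equation}
|V_N(f,Z_\mu)-\bar w_J(f,\cstar)|\le N/J+o(M).
\label{eq:common}
\end{equation}
The standard Gaussian law lies in $\cM(3)$ and satisfies \eqref{eq:QF}, so
\eqref{eq:common} also holds with $\cstar\Ball$ in place of $Z_\mu$.  Let
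$J\to\infty$ and apply Theorem~\ref{thm:zonoid}.

\emph{Necessity.}  If \eqref{eq:QF} fails, then along a subsequence there are
projections $\Pi$ of rank $k$ with $\E||\Pi\xi|^2-k|\ge\theta M$, where
$\theta>0$ is fixed.  Put $\beta=\E|\Pi\xi|/\sqrt k$.  By Cauchy--Schwarz,
\[
\theta M\le\E\big||\Pi\xi|^2-k\big|\le\sqrt{2k(1-\beta)}\cdot2\sqrt k.
\]
So $k\asymp M$ and $\beta\le1-\theta^2/8$.  We show that the cost
$f(x)=|\Pi x|$ is not universal.

For $c\ge0$, let $r_c$ be the positive solution of $r'=k/(2r)-c$ with $r(0)=0$.
The feedback $u_t=-\cstar\Pi X_t/r_{\cstar}(t)$ gives
$\E|\Pi X_t|^2=r_{\cstar}(t)^2$ and $\E|u_t|^2=\cstar^2$.  By
\eqref{eq:to-block} and the Gaussian case of \eqref{eq:common},
\begin{equation}
V_N(f,\cstar\Ball)\le r_{\cstar}(N)+o(M).
\label{eq:l2-upper}
\end{equation}

For a lower bound under $\mu$, put $c=\beta\cstar$, $r=r_c$, and
\[
q(t)=\exp\Big(-\int_t^N\frac k{2r(s)^2}\dd s\Big),
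\qquad
\Theta_t=\int_0^t\frac{q(s)}{r(s)}\,\Pi\dd B_s.
\]
Since $r(t)^2\sim kt$ near zero, $q(0)=0$.  Also $(q^2)'=kq^2/r^2$.  So
$\Theta_t$ is Gaussian with covariance $q(t)^2\Pi/k$, and
$\E h_\mu(\Theta_t)=cq(t)$.  For any $Z_\mu$-valued control with terminal point
$X_N$,
\[
\E\ip{\Theta_N}{X_N}\ge\int_0^N\Big(\frac{kq}r-cq\Big)\dd t
=\int_0^N(qr)'\dd t=r(N).
\]
Moreover $\E(|\Theta_N|-1)^2=O(1/k)$ and $\E|X_N|^2=O(M^2)$.  It follows that
\[
V_N(f,Z_\mu)\ge r_{\beta\cstar}(N)-O(\sqrt M).
\]
Finally, $r_c(N)/k$ is a continuous function of $(c,N/k)$ that is strictly
decreasing in $c$.  Comparing with \eqref{eq:l2-upper}, the two values differ
by a positive multiple of $M$.
\end{proof}

\subsection{Arbitrary norms}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
Scale the norm so that $\ell=N$.  Then
$\|x\|\le\sqrt{\pi/2}\,\E\|G\|\,|x|\le2\sqrt N\,|x|$.  For a large constant $A$,
define
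\[
f_A(x):=\min_z\{\|x-z\|+A|z|\}.
\]
This function is even, convex, and $A$-Lipschitz, and $f_A\le\|\cdot\|$.  Thus
$V^A:=V_N(f_A,Z_\mu)\le V\le N$.

Let $n=\lceil2N/(c_0A)\rceil$ and $0<\eta<1$.  By Theorem~\ref{thm:zonoid} and
the monotonicity in Lemma~\ref{lem:block}, some algorithm achieves
\[
f_A(S_{N-n})\le V^A+\eta N\le2N
\]
with probability tending to one.  On this event the minimizing $z$ satisfies
$|z|\le c_0n$, so $-z/n\in Z_\mu$.  Realize this drift at each of the last $n$
steps.  Then
\begin{equation}
\|S_N\|\le V^A+\eta N+\|\cN_N-\cN_{N-n}\|.
\label{eq:finish}
\end{equation}
Conditionally on $\cF_{N-n}$, the last term is the norm of a sum of centered
i.i.d.\ vectors.  By symmetrization its mean is at most
$2\E\|\sum_{k\le n}s_k\xi_k\|$.  By \eqref{eq:tight}, this is an arbitrarily
small multiple of $N$ when $A$ is large.  Markov's inequality proves the first
limit.

Now run the same two stages with Brownian noise.  In the proof of the upper
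bound of Theorem~\ref{thm:zonoid}, Gaussian concentration replaces
Proposition~\ref{prop:noise}, so the first stage fails with probability
$e^{-\Omega(N)}$.  This event is negligible in expectation, because
$\|x\|\le2\sqrt N|x|$.  The last term of \eqref{eq:finish} now has mean
$\sqrt{nN}$.  Hence
\begin{equation}
V^A\le V\le V^A+CN/\sqrt A+o(N),
\label{eq:sandwich}
\end{equation}
with $C=C(K)$.  Every algorithm satisfies $\|S_N\|\ge f_A(S_N)\ge V^A-\eta N$
with probability $1-O(1/N)$.  With \eqref{eq:sandwich}, this proves the second
limit.

Under \eqref{eq:QF}, Theorems~\ref{thm:zonoid} and~\ref{thm:convex} give
$V^A=V_N(f_A,\cstar\Ball)+o(N)$.  Apply \eqref{eq:sandwich} to both $Z_\mu$ and
$\cstar\Ball$, and let $A\to\infty$.
\end{proof}

\section{The online threshold of the symmetric binary perceptron}
\label{sec:sbp}

\subsection{Inputs in a thin shell}

\begin{proof}[Proof of Corollary~\ref{cor:sbp}]
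Since $\delta$ in Theorem~\ref{thm:main}(i) is arbitrary, it suffices to check
\eqref{eq:class} and \eqref{eq:TS}.  Note that \eqref{eq:QF} implies
\eqref{eq:TS}, by taking $\Pi=I$.

In case (a), moments of order at most four are those of independent
coordinates.  So \eqref{eq:class} holds, and $\Var|\Pi\xi|^2\le CM$ gives
\eqref{eq:QF}.  In case (b), \eqref{eq:class} is the equivalence of moments for
one-dimensional log-concave laws.  If $\Pi$ has rank $k$, then $\Pi\xi$ is
isotropic and log-concave in the range of $\Pi$.  Klartag's thin-shell theorem
\cite{Kla07} gives $\E(|\Pi\xi|/\sqrt k-1)^2\le\delta_k$ for a universal sequence
$\delta_k\to0$.  Thus $\E||\Pi\xi|^2-k|\le2k\sqrt{\delta_k}$, and
\eqref{eq:QF} follows.  In case (c), $|\xi|=\sqrt M$.
\end{proof}

An example of type (c) is $\xi=\xi'\otimes\xi''$ for independent uniform sign
vectors $\xi',\xi''$, with $K=9$.  Condition \eqref{eq:TS} is strictly weaker
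than \eqref{eq:QF}: take $\xi=\sqrt2\,(G,0)$ or $\sqrt2\,(0,G)$ with equal
probability, where $G\in\R^{M/2}$.

Four-wise independence cannot be weakened to three-wise independence in
Theorem~\ref{thm:convex}.  Let $\xi$ be a uniformly chosen column of a Hadamard
matrix, multiplied by a fair sign.  Its coordinates are three-wise independent
signs.  Every column drawn an odd number of times contributes at least $M$ to
$|S_N|^2$, so with high probability
\[
|S_N|^2\ge\big(\tfrac12(1-e^{-2/\alpha})-o(1)\big)M^2
\]
for every signing.  By \eqref{eq:l2-upper}, the Gaussian optimum of $\E|S_N|$ is
at most $(\sqrt{\pi/8}+o(1))M$.  Since $\pi/8<1/2$, the two differ for small
$\alpha$.

\subsection{General inputs}

Without \eqref{eq:TS}, the threshold is still determined by the zonoid.  Let
$f_\kappa$ be the Euclidean distance to $\kappa\sqrt N\,[-1,1]^M$.

\begin{proposition}
\label{prop:general}
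Let $\mu\in\cM(K)$.  If $V_N(f_\kappa,Z_\mu)=o(M)$, then
$\supon\Pp(D_{M,N}\le\kappa')\to1$ for every $\kappa'>\kappa$.  If
$\liminf_NV_N(f_\kappa,Z_\mu)/M>0$, then $\supon\Pp(D_{M,N}\le\kappa)\to0$.
\end{proposition}

\begin{proof}
The second claim is immediate from Theorem~\ref{thm:zonoid}.  For the first,
let $n=\lceil\tau N\rceil$.  By Lemma~\ref{lem:block} and
Theorem~\ref{thm:zonoid}, some algorithm achieves
$f_\kappa(S_{N-n})\le c_0n/4$ with probability tending to one.  Finish with
Lemma~\ref{lem:barrier}, with $\rho=(\kappa'-\kappa)/2$, and let
$\tau\downarrow0$.
\end{proof}

This shows that Theorem~\ref{thm:main}(ii) is sharp.  Let $\xi=\varrho G$,
where $\varrho\ge0$ is bounded and independent of $G$, with $\E\varrho^2=1$ and
$\E\varrho=\beta$.  Then $Z_\mu=\beta\cstar\Ball$.  For
$\kappa>R_{\alpha/\beta^2}$, take a one-dimensional control with budget
$\beta\cstar/\sqrt\alpha$ that ends in $[-\kappa,\kappa]$.  Run $M$ independent
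rescaled copies of it, and project the resulting drift onto $Z_\mu$.  By the
law of large numbers, the projection moves the terminal point by $o(M)$ in
$L^1$.  Hence $V_N(f_\kappa,Z_\mu)=o(M)$, and the threshold is exactly
$R_{\alpha/\beta^2}$.

\paragraph{Open questions.}
What replaces the zonoid formula for laws such as the Hadamard example, in
which columns repeat and parity matters?  Among Gaussian inputs with unit
coordinate variances, is the identity covariance the hardest one for the
$\ell^\infty$ norm?  A positive answer would be an online form of
\v{S}id\'ak's inequality.  Finally, we have proved efficiency only for the
$\ell^\infty$ algorithm.  For which other norms can the maps $T_j$ be computed
efficiently?

\end{document}
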